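\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BPn}{\mathrm{BP}\langle n\rangle}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mm}{\mathfrak{m}}

\title{Hopf algebra structure and differentials in the Brun spectral sequence}
\author{Claude}
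\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend H\"oning's version of the Brun spectral sequence to $\EE_2$-rings, and show that for $\EE_3$-rings it is compatible with a coproduct. For a class of $\EE_3$-rings with polynomial homotopy groups, and coefficients in a graded field, this allows us to determine all differentials from the formal group law. As an application we compute $\THH_*(\BPn;k(m))$ for all $1\le m\le n$ and all primes, confirming a conjecture of Angelini-Knoll, Culver and H\"oning.
\end{abstract}

\maketitle

\section{Introduction}

A computation of algebraic $K$-theory by trace methods starts with topological Hochschild homology. The groups $\THH_*(B;H\Fp)$ are known for many ring spectra $B$. Passing from $H\Fp$ to larger coefficients is harder, because it usually involves infinitely many differentials.

H\"oning \cite{Ho}, generalizing work of Brun \cite{Brun}, constructed a multiplicative spectral sequence for this purpose. She used it to give a short proof of Ausoni's computation \cite{Au} of $V(1)_*\THH(\ku)$. In this paper we strengthen her theorem. We weaken its commutativity hypotheses, we equip the spectral sequence with a coproduct, and we use the coproduct to find all differentials for a class of ring spectra of arbitrary height.

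\subsection*{The spectral sequence}

Let $A\to B$ be a map of commutative $S$-algebras with $B$ connective, and let $E$ be a ring spectrum. The main theorem of \cite{Ho} provides a multiplicative spectral sequence
\begin{equation}\label{hoening}
E^2_{a,b}=\THH_a\bigl(B;HE_b(B\wedge_AB)\bigr)\Longrightarrow E_{a+b}\THH(A;B).
\end{equation}
It does not apply to the $\EE_3$-rings $\BPn$ of Hahn and Wilson \cite{HW2}, and it constrains the differentials only by the Leibniz rule. We prove the following, where $B^e=B^{\op}\wedge B$.

\begin{thm}\label{main}
Let $A\to B$ be a map of $\EE_2$-rings with $B$ connective.
\begin{itemize}
\item[(a)] For every $B^e$-ring spectrum $M$ there is a natural, strongly convergent, multiplicative spectral sequence
\[E^2_{a,b}=\THH_a\bigl(B;H\pi_b(M\wedge_AB)\bigr)\Longrightarrow \THH_{a+b}(A;M).\]
We denote it by $E^r(A)$, and we write $E^r(B)$ in the case $A=B$.
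\item[(b)] Suppose that $B$ is an $\EE_3$-ring with $\pi_0(B)/p=\Fp$. Let $M=C$ be a $B$-ring spectrum such that $C_*$ and $\pi_*(C\wedge_AB)$ are graded-commutative $\Fp$-algebras. Then $\Gamma=\THH_*(B;H\Fp)$ is a connected commutative Hopf algebra, and
\[E^2(A)=\Gamma\otimes_{\Fp}\pi_*(C\wedge_AB).\]
If $E^2(B),\dots,E^r(B)$ are flat over $C_*$, then the coproduct of $\Gamma$ makes $E^r(B)$ a differential Hopf algebra over $C_*$, and $E^r(A)$ a differential comodule algebra over $E^r(B)$.
\end{itemize}
\end{thm}

For $M=E\wedge B$ we obtain a spectral sequence of the form \eqref{hoening}. Part (a) is a routine extension of the construction by Whitehead towers in \cite{Hy} and \cite[Remark 3.4]{AC}. The new structure is part (b).

Angeltveit and Rognes \cite{AnRo} found a Hopf algebra structure on the B\"okstedt spectral sequence. It requires flatness over $(H\Fp)_*B$, which fails for $\ku$. Our flatness condition always holds up to and including the first non-trivial differential. It holds on every page, for every $B$, if $C_*$ is a graded field.

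\subsection*{The differentials}

Let $B$ be an $\EE_3$-ring with $B_*=\Zl[u_1,\dots,u_n]$, where the $u_a$ have positive even degrees, and choose a complex orientation. Let $\mm=(p,u_1,\dots,u_n)$, and let $h\ge1$ be minimal with $v_h\in\mm^2$. We may then take $u_a=v_a$ for $a<h$. We call $B$ \emph{admissible} if $|u_a|<2p^h$ for all $a$. Examples are all $\EE_3$ forms of $\BPn$, the spectrum $\ku_{(p)}$, and $\tmf_{(p)}$ for $p\geq5$.

By a \emph{field over $B$} we mean a homotopy associative $B$-ring spectrum $K$ such that $K_*$ is a commutative graded field of characteristic $p$, concentrated in even degrees. Its \emph{height} is the least $m$ with $v_m\neq0$ in $K_*$, or $\infty$ if there is none. We write $E(-)$, $P(-)$ and $P_r(-)$ for exterior, polynomial and truncated polynomial algebras over $\Fp$, and $\doteq$ for equality up to a homogeneous unit.

\begin{thm}\label{diff}
Let $B$ be admissible and let $K$ be a field over $B$ of height $m$. The Brun spectral sequence for $\THH_*(B;K)$ has
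\[E^2=K_*\otimes E(\lambda_1,\dots,\lambda_h,\sigma u_h,\dots,\sigma u_n)\otimes P(\mu),\]
with $|\lambda_i|=2p^i-1$, $|\sigma u_a|=|u_a|+1$ and $|\mu|=2p^h$. Its successive non-trivial differentials are
\[d(\mu^{p^s})\doteq\xi_s,\qquad s=0,1,2,\dots,\]
and each of them vanishes on the exterior generators of its page. The classes $\xi_s$ with $s\le m$ are the linear combinations of the $\lambda_i$ and $\sigma u_a$ that Definition \ref{xi} extracts from the formal group law. The others are given by
\[\xi_{s+m+1}=\xi_s\,\mu^{p^s(p-1)}.\]
If some $\xi_s$ with $s\le m$ is zero, the spectral sequence collapses when the first such $s$ is reached.
\end{thm}

For $B=\ku_{(p)}$ and $K=\mathrm{KU}/p$, with $p$ odd, one finds $\xi_0=u^{p-2}\sigma u$. This is the differential computed in \cite{Ho}.

\subsection*{Application to $\BPn$}

Let $B$ be an $\EE_3$ form of $\BPn$, that is, a complex oriented $\EE_3$-ring with $B_*=\Zl[v_1,\dots,v_n]$. Let $k(m)$ be the quotient of $B$ by $p$ and by the $v_i$ with $1\le i\le n$ and $i\ne m$.

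\begin{thm}\label{bpn}
For every prime $p$ and all $1\le m\le n$ there is an isomorphism of $P(v_m)$-modules
\[\THH_*(B;k(m))\cong E(\lambda_1,\dots,\lambda_{n-m})\otimes\Bigl(P(v_m)\oplus\bigoplus_{s\ge0}T_s\Bigr),\]
where
\[T_s=P_{r_s}(v_m)\otimes E(x_{s+1},\dots,x_{s+m})\otimes\Fp\{x_s\mu^{ip^s}: i\ge0,\ p\nmid i+1\}.\]
Here $|\mu|=2p^{n+1}$, $x_s=\lambda_{n-m+1+s}$ for $0\le s\le m$, and $x_{s+m+1}=x_s\mu^{p^s(p-1)}$. The integers $r_s$ are defined by $r_s=p^{n-m+1+s}+r_{s-m-1}$ for $s\geq0$ and $r_s=0$ for $s<0$.
\end{thm}

The case $n=1$ is due to McClure and Staffeldt \cite{McSt} and, for $p=2$, to Angeltveit and Rognes \cite{AnRo}. Angelini-Knoll, Culver and H\"oning \cite{ACH} proved the case $n=2$, assuming that $p$ is odd if $m=1$, and conjectured the general answer. The sequel \cite{AC} treats $\BP\langle2\rangle$ with coefficients in $\BP\langle1\rangle$. In Remark \ref{error} we also verify a hypothesis that \cite{ACH} and \cite{AC} impose at odd primes. We do not determine the ring structure in Theorem \ref{bpn}.

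Several ideas in the proofs come from earlier work. Restricting differentials by primitivity goes back to Browder \cite{Br}. Our construction of the coproduct is modelled on the augmented Hopf monads of \cite{BLV}. Forcing differentials by a periodic computation is the method of \cite{McSt}, and Proposition \ref{abut} is a version of the computations in \cite{McSt}, \cite{AuRi} and \cite{ACH}. The link between powers of $\mu$, double suspensions of the $v_j$ and the linear part of the right unit appears in \cite{HW2}, \cite{Ro} and \cite{Lee}. Hopf algebra structures on $\THH_*(B/\mathrm{MU})$ are studied in \cite{Lee} and \cite{Cr}.

\subsection*{Structure of the paper}

Section \ref{prelim} collects facts about modules and towers. We prove Theorem \ref{main} in Section \ref{brunsec} and Theorem \ref{diff} in Section \ref{diffsec}. Section \ref{appsec} contains the applications.

\section{Preliminaries}\label{prelim}

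We work with the $\infty$-categories of \cite{HA}, so all smash products are derived. We abbreviate $H\Fp$ to $H$, and undecorated tensor products are over $\Fp$. A map of $\EE_k$-rings from a connective ring to $H$ is determined by its effect on $\pi_0$, up to a contractible choice.

Let $\mathscr M_R$ be the category of left modules over an $\EE_1$-ring $R$. For a ring map $f$ we write $f_!$ for extension of scalars and $f^*$ for restriction. If $R$ is an $\EE_2$-ring, then $\mathscr M_R$ is monoidal. If $f$ is an $\EE_2$-map, then $f_!$ is monoidal and $f^*$ is lax monoidal. As in \cite{Ho}, an \emph{$R$-ring spectrum} is an $R$-module with a unital product in the homotopy category of $\mathscr M_R$.

\begin{lem}\label{tower}
Let $R$ be a connective $\EE_2$-ring. Let $\Phi$ be a colimit-preserving functor from $\mathscr M_R$ to spectra such that $\Phi(R)$ is connective. For $X\in\mathscr M_R$ the tower $\Phi(\tau_{\ge\bullet}X)$ gives a strongly convergent spectral sequence
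\[E^2_{a,b}=\pi_a\Phi(HX_b)\Longrightarrow\pi_{a+b}\Phi(X),\qquad d^r\colon E^r_{a,b}\to E^r_{a-r,b+r-1},\]
natural in $\Phi$ and $X$. It is multiplicative if $\Phi$ is lax monoidal and $X$ is an $R$-ring spectrum. If $\pi_0(R)/p=\Fp$ and $pX_*=0$, then $E^2=\pi_*\Phi(H)\otimes X_*$, compatibly with products.
\end{lem}

\begin{proof}
The spectrum $\Phi(\tau_{\ge b}X)$ is $b$-connective, and the colimit of the tower is $\Phi(X)$. This gives strong convergence. Smash products of connective modules are connective, so a product on $X$ lifts uniquely to a pairing of Whitehead towers. A pairing of towers induces a pairing of spectral sequences, see \cite{Du} or \cite[Section 3.1]{Ho}.

Under the last hypothesis $HX_b$ is a sum of copies of $H$, and $X_b$ is the group of $R$-module maps $H\to HX_b$. Evaluation therefore gives an isomorphism $\pi_*\Phi(H)\otimes X_b\to\pi_*\Phi(HX_b)$. It respects products, because a map $H\wedge_RH\to HX_{b+b'}$ is determined on $\pi_0$.
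\end{proof}

We call $a$ the \emph{column} and $b$ the \emph{row} of a class in $E^r_{a,b}$.

\begin{rmk}\label{susp}
Let $\epsilon\colon R\to R'$ be a map of $\EE_1$-rings with fibre $J$. The cofibre sequence $J\wedge_RR'\to R'\to R'\wedge_RR'$ is split by the multiplication of $R'$. We get a suspension map
\[\sigma\colon\Sigma J\longrightarrow\Sigma J\wedge_RR'\longrightarrow R'\wedge_RR',\]
natural in $\epsilon$. It is right $R$-linear, so $\sigma(xy)=\sigma(x)\epsilon(y)$ for $x\in J_*$ and $y\in R_*$. If $\epsilon$ is surjective on homotopy groups, then $\sigma(x)$ is detected by $[x]\in\Tor_1$ in the K\"unneth spectral sequence.
\end{rmk}

\begin{rmk}\label{ext}
For a map $R\to H$ of connective $\EE_2$-rings, the K\"unneth spectral sequence $\Tor^{R_*}(\Fp,\Fp)\Rightarrow\pi_*(H\wedge_RH)$ is multiplicative. Suppose that $R_*$ is polynomial over $\Zl$ or $\Fp$ on classes of positive even degree, with maximal ideal $\mathfrak n$. Then the $E^2$-page is exterior on $\Tor_1=\mathfrak n/\mathfrak n^2$, and the spectral sequence collapses. Squares and commutators of the generators have filtration at most one and positive even degree, so they vanish. Hence $\pi_*(H\wedge_RH)$ is naturally the exterior algebra on $\Sigma\mathfrak n/\mathfrak n^2$, also for $p=2$.
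\end{rmk}

We regard $B$-bimodules as left $B^e$-modules, so that $\THH(B;M)=B\wedge_{B^e}M$. If $B$ is an $\EE_2$-ring, then $B$ is an algebra in right $B^e$-modules, and $\THH(B;-)$ is lax monoidal. Let $i\colon B\to B^e$ be the inclusion of the second factor.

\begin{lem}\label{eps}
Let $B$ be an $\EE_3$-ring. There is an $\EE_2$-map $\epsilon\colon B^e\to B$ with $\epsilon i\simeq\id$, such that the algebra $B$ in right $B^e$-modules is obtained by restriction along $\epsilon$.
\end{lem}

\begin{proof}
By additivity \cite[Theorem 5.1.2.2]{HA}, the multiplication $\nu\colon B\wedge B\to B$ is an $\EE_2$-map. Restriction along $\nu$ makes $B$ a $(B^{\op},B)$-bimodule, which is freely generated by the unit from either side.

Pointed bimodules that are freely generated from the right by their base point are equivalent to ring maps \cite[Corollary 4.8.5.6]{HA}. This equivalence respects smash products, so it passes to algebra objects. Our bimodule therefore comes from an $\EE_2$-map $\phi\colon B^{\op}\to B$. Freeness from the left shows that $\phi$ is an equivalence. We take $\epsilon=\nu\circ((\phi^{\op})^{-1}\wedge\id)$.
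\end{proof}

The underlying map of spectra of $\epsilon$ is the multiplication. We consider a $B$-module $N$ as the bimodule $\epsilon^*N$. Up to exchanging left and right, this is the convention of \cite{ACH}.

\section{The Brun spectral sequence}\label{brunsec}

\subsection{The multiplicative structure}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $g\colon A^{\op}\wedge B\to B^e$ be the induced $\EE_2$-map. Then $X=g_!g^*M=M\wedge_AB$ is a $B^e$-ring spectrum. The map of pairs $(A,M)\to(B,X)$ induces a map of ring spectra $\THH(A;M)\to\THH(B;X)$. It is an equivalence, since
\[A\wedge_{A^e}M\simeq B\wedge_{A^{\op}\wedge B}M\simeq B\wedge_{B^e}X.\]
Now apply Lemma \ref{tower} to $R=B^e$, $\Phi=\THH(B;-)$ and $X$.
\end{proof}

\subsection{The coproduct}

Let $B$ be as in Theorem \ref{main}(b). We consider the lax monoidal functor
\[G=\epsilon_!\epsilon^*\colon\mathscr M_B\to\mathscr M_B.\]
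By Lemma \ref{eps}, the underlying spectrum of $G(N)$ is $\THH(B;N)$, compatibly with products. The functor $G$ is a comonad, with counit $c\colon G\to\id$ and coproduct $\delta\colon G\to GG$. The equivalence $N\simeq i^*\epsilon^*N$ is adjoint to a map $i_!N\to\epsilon^*N$. Applying $\epsilon_!$ gives a section $\eta\colon\id\to G$ of $c$. The transformations $c$, $\delta$ and $\eta$ are monoidal.

\begin{lem}\label{gamma}
The ring $\Gamma=\pi_*G(H)$ is graded-commutative, and
\[\Gamma\otimes\Gamma\to\pi_*GG(H),\qquad x\otimes y\mapsto G(\eta_H)(x)\cdot\eta_{G(H)}(y),\]
is an isomorphism of rings. The map $\Delta\colon\Gamma\to\Gamma\otimes\Gamma$ induced by $\delta$ makes $\Gamma$ a connected Hopf algebra.
\end{lem}

\begin{proof}
We have a commutative diagram of $\EE_2$-rings
\[\begin{tikzcd}
B\ar{r}{i}\ar{d}[swap]{f}&B^{\op}\wedge B\ar{r}{\epsilon}\ar{d}&B\ar{d}{f}\\
H\ar{r}&B^{\op}\wedge H\ar{r}&H.
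\end{tikzcd}\]
The lower row defines a lax monoidal comonad $G'$ on $\mathscr M_H$, with its own map $\eta$. The diagram gives a monoidal transformation $Gf^*\to f^*G'$ that is compatible with $c$, $\delta$ and $\eta$. It is an equivalence because $B\wedge_{B^e}(B^{\op}\wedge H)\simeq H$. We may therefore replace $G$ by $G'$.

Since $B^{\op}\wedge H\to H$ is an $\EE_3$-map, $G'(H)=H\wedge_{B^{\op}\wedge H}H$ is an $\EE_2$-ring. Thus $\Gamma$ is graded-commutative. Also $\Gamma_0=\Fp$.

For an $H$-module $N$ define
\[\Gamma\otimes\pi_*N\to\pi_*G'(N),\qquad x\otimes y\mapsto x\cdot\eta(y).\]
This is an isomorphism, as $N$ is a sum of shifts of $H$. We have $x\cdot\eta(y)=(-1)^{|x||y|}\eta(y)\cdot x$. Indeed, by naturality it suffices to consider the generator $y$ of a shift of $H$, and there the equation follows from the unit laws. Hence the isomorphism is multiplicative when $N$ is an $H$-algebra. The case $N=G'(H)$ is the isomorphism in the statement.

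We have now identified $\pi_*G'$ with $\Gamma\otimes\pi_*(-)$. The comonad axioms then say that $\Delta$ is coassociative and counital. Both $\Delta$ and the counit are ring maps, and a connected bialgebra is a Hopf algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $X=C\wedge_AB$. The spectral sequences $E^r(A)$ and $E^r(B)$ belong to the towers $Y=\epsilon_!\tau_{\ge\bullet}X$ and $G(\tau_{\ge\bullet}C)$. Let ${}'E^r$ be the spectral sequence of the tower $G(Y)$. Lemmas \ref{tower} and \ref{gamma} give isomorphisms of rings
\[E^2(A)=\Gamma\otimes X_*,\qquad E^2(B)=\Gamma\otimes C_*,\qquad {}'E^2=\Gamma\otimes\Gamma\otimes X_*.\]

We define three multiplicative maps of towers into $G(Y)$. The unit $\id\to\epsilon^*\epsilon_!$ induces $\psi\colon Y\to G(Y)$, and we also have $\eta\colon Y\to G(Y)$. The ring map $i_!C\to X$ adjoint to $C\to i^*X$ lifts uniquely to $i_!\tau_{\ge\bullet}C\to\tau_{\ge\bullet}X$. Applying $G\epsilon_!$ gives $\iota\colon G(\tau_{\ge\bullet}C)\to G(Y)$.

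On the layers of the towers, the map $i_!HC_b\to HX_b$ factors through $\epsilon^*HC_b$. So on $E^2$-pages the three maps are
\[\psi(x\otimes w)=\Delta(x)\otimes w,\qquad \eta(x\otimes w)=1\otimes x\otimes w,\qquad \iota(x\otimes w')=x\otimes1\otimes w',\]
where $x\in\Gamma$, $w\in X_*$ and $w'\in C_*$. It follows that
\[\iota\cdot\eta\colon E^s(B)\otimes_{C_*}E^s(A)\longrightarrow{}'E^s\]
is a map of differential algebras for all $s$, and an isomorphism for $s=2$.

Suppose that it is an isomorphism for some $s<r$. The complex $E^s(B)$ vanishes in negative columns, and both it and its homology are flat over $C_*$. By induction on the column, its cycles and boundaries are flat. The K\"unneth theorem now shows that $\iota\cdot\eta$ is an isomorphism for $s+1$.

Thus $(\iota\cdot\eta)^{-1}\psi$ is a map of differential algebras for all $s\le r$. It equals $\Delta\otimes\id$ for $s=2$, and on each later page it is induced from the page before. The case $A=B$ gives the coproduct of $E^s(B)$, and $c$ gives the counit. Coassociativity and counitality are inherited from the $E^2$-page. Since $c\eta\simeq\id$, column zero of $E^s(B)$ is $C_*$. Hence this bialgebra is connected and has an antipode.
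\end{proof}

\section{The differentials}\label{diffsec}

Throughout this section $B$ is admissible and $K$ is a field over $B$ of height $m$. We write $E^r$ for the spectral sequence $K_*\otimes\Gamma\Rightarrow\THH_*(B;K)$.

\subsection{The classes \texorpdfstring{$\xi_s$}{xi}}

Every complex orientation of an even $\EE_2$-ring lifts to an $\EE_2$-map, and so does the Quillen idempotent \cite{CM}. As in \cite[Section 2.1]{ACH} we obtain an $\EE_2$-map $\BP\to B$. We use the Araki generators $v_j$.

Let $S[u_a]$ be the free $\EE_1$-ring on a sphere of dimension $|u_a|$. The multiplication of $B$ gives an $\EE_1$-map
\[W=\BP\wedge S[u_h]\wedge\dots\wedge S[u_n]\longrightarrow B.\]
The ring spectrum $W$ is homotopy commutative, and $W_*=\BP_*[u_h,\dots,u_n]$ maps onto $B_*$. The kernel is generated by the regular sequence
\[q_j=v_j-f_j(v_1,\dots,v_{h-1},u_h,\dots,u_n),\qquad j\ge h,\]
where $f_j$ is the image of $v_j$ in $B_*$. By admissibility, $f_j\in\mm^2$ for all $j\ge h$.

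Put $z_a=u_a\wedge1-1\wedge u_a$. Then
\[D=\pi_*(W^{\op}\wedge B)=B_*[t_1,t_2,\dots,z_h,\dots,z_n],\]
and the kernel $\mathfrak a$ of $\epsilon\colon D\to B_*$ is generated by the $t_i$ and the $z_a$. The $B_*$-module $V=\Sigma\mathfrak a/\mathfrak a^2$ is free. We denote the basis elements given by $t_i$ and $z_a$ by $\lambda_i$ and $\sigma u_a$. By Remark \ref{susp} we have maps $V\to\THH_*(B)\to\Gamma$, and we use the same names for the images.

Let $R_j=q_j\wedge1\in\mathfrak a$, and let $\rho_j\in V$ be its class. Explicitly,
\begin{equation}\label{rho}
\rho_j=\omega_j-\sum_{a<h}\frac{\partial f_j}{\partial v_a}\,\omega_a-\sum_{a\ge h}\frac{\partial f_j}{\partial u_a}\,\sigma u_a,
\qquad \omega_j=\sum_i\frac{\partial\eta_R(v_j)}{\partial t_i}\Big|_{t=0}\lambda_i.
\end{equation}
Since $f_j\in\mm^2$ and the ideal $(p,v_1,v_2,\dots)$ is invariant, we have $\rho_j\in\mm V$.

The right unit satisfies $\sum^F t_i\eta_R(v_j)^{p^i}\equiv\sum^F v_it_j^{p^i}$ modulo $p$ \cite[Section 4.3]{Ra}. Comparing terms of equal degree, one finds by induction that in $K_*[t_1,t_2,\dots]$
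\begin{equation}\label{unit}
\begin{aligned}
\eta_R(v_j)&=v_j&&\text{for }j\le m,\\
\eta_R(v_{m+i})&\in v_mt_i^{p^m}-v_m^{p^i}t_i+K_*[t_1,\dots,t_{i-1}]&&\text{for }i\ge1.
\end{aligned}
\end{equation}
For $N\ge h$ let $V_N\subset K_*\otimes_{B_*}V$ be the span of $\lambda_1,\dots,\lambda_N$ and the $\sigma u_a$. From \eqref{rho} and \eqref{unit} we read off:

\begin{lem}\label{triang}
If $N\ge h$ and $j\le N+m$, then the image of $R_j$ in $K_*\otimes_{B_*}D$ involves no $t_i$ with $i>N$. In particular $\rho_j\in V_N$. If $j>h+m$, then the coefficient of $\lambda_{j-m}$ in $\rho_j$ is the unit $-v_m^{p^{j-m}}$ of $K_*$.\qed
\end{lem}

The \emph{weight} of a non-zero homogeneous element of $K_*\otimes_{B_*}V$ is the largest degree of a basis element that occurs in it. Its \emph{leading term} is the sum of the terms whose basis elements have this degree.

\begin{defi}\label{xi}
For an integer $0\le s\le m$, choose a homogeneous element of degree $|\rho_{h+s}|$,
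\[\rho'_{h+s}\in\rho_{h+s}+K_*\{\rho_h,\dots,\rho_{h+s-1}\}\subset V_h,\]
which is zero if possible, and of minimal weight otherwise. Let $\xi_s$ be its leading term, with $\xi_s=0$ if $\rho'_{h+s}=0$.
\end{defi}

This is Gaussian elimination in the $(n+1)$-dimensional space $V_h$. By minimality of the weights, the non-zero $\xi_s$ are linearly independent.

\subsection{The \texorpdfstring{$E^2$}{E2}-page}

We recall B\"okstedt's theorem \cite{Bo}, see also \cite[Section 5]{AnRo}. It states that $\THH_*(H)=P(\mu_0)$ with $|\mu_0|=2$. Moreover $\sigma\tau_j\doteq\mu_0^{p^j}$, where $\tau_j$ is the Milnor generator of degree $2p^j-1$ of the dual Steenrod algebra, or its conjugate. By Remark \ref{ext} we have $\THH_*(\BP;H)=E(\lambda_1,\lambda_2,\dots)$.

The next result is known for $\BPn$ \cite{ACH} and for $\ku$ \cite{Ho}. Similar comparison arguments appear in \cite{Hy}.

\begin{prop}\label{E2}
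We have $\Gamma=E(\lambda_1,\dots,\lambda_h,\sigma u_h,\dots,\sigma u_n)\otimes P(\mu)$ with $|\mu|=2p^h$.
\end{prop}

\begin{proof}
We first apply Theorem \ref{main}(a) to $\BP\to H$. By Remark \ref{ext} the spectral sequence is
\[P(\mu_0)\otimes E(\varepsilon_0,\varepsilon_1,\dots)\Longrightarrow E(\lambda_1,\lambda_2,\dots),\]
where $\varepsilon_j$ has bidegree $(0,2p^j-1)$ and corresponds to $v_j$, with $v_0=p$. We claim that its differentials are $d^{2p^j}(\mu_0^{p^j})\doteq\varepsilon_j$. After the first $j$ of these, the page is
\[E(\alpha_1,\dots,\alpha_j)\otimes P(\mu_0^{p^j})\otimes E(\varepsilon_j,\varepsilon_{j+1},\dots),\qquad \alpha_i=\varepsilon_{i-1}\mu_0^{p^{i-1}(p-1)}.\]
In total degrees below $2p^j-1$ it has the same dimension as the abutment, so the $\alpha_i$ are infinite cycles. In total degree $2p^j-1$ it has the basis $\varepsilon_j,\alpha_j$, where $\alpha_0$ is omitted. This is one class more than in the abutment, so $\mu_0^{p^j}$ supports a differential. A differential hitting $\alpha_j$ would have length $2p^{j-1}$, and that page has been passed. This proves the claim.

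Now we map to the spectral sequence of $B\to H$. Its $E^2$-page is
\[P(\mu_0)\otimes E(\varepsilon_0,\dots,\varepsilon_{h-1},\varepsilon'_h,\dots,\varepsilon'_n),\]
where $\varepsilon_a'$ corresponds to $u_a$. The class $\varepsilon_h$ maps to zero. By naturality the first $h$ differentials are as above, and afterwards all generators are infinite cycles. So
\[E^\infty=E(\alpha_1,\dots,\alpha_h,\varepsilon'_h,\dots,\varepsilon'_n)\otimes P(\mu_0^{p^h}).\]
The odd generators have representatives with square zero, coming from $\THH_*(\BP;H)$ and from $\pi_*(H\wedge_BH)$. Hence $\Gamma=\Lambda\otimes P(\mu)$, where $\Lambda$ is exterior on $n+1$ odd classes of degree less than $2p^h$.

It remains to identify generators of $\Lambda$. The map $H_*W\to H_*B$ is bijective below degree $2p^h-2$ and surjective in that degree. By the bar complex, $\Tor^{H_*W}(\Fp,\Fp)\to\Tor^{H_*B}(\Fp,\Fp)$ is surjective in total degrees less than $2p^h$. Its source is exterior on the classes $[t_i]$ and $[z_a]$. The K\"unneth spectral sequence for $\Gamma$ now shows that the $n+1$ classes $\lambda_1,\dots,\lambda_h,\sigma u_h,\dots,\sigma u_n$ generate $\Lambda$. They are therefore exterior generators.
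\end{proof}

\begin{lem}\label{yj}
For each $j\ge h$ there is a class $y_j\in\Gamma_{2p^j}$ which is not nilpotent and has the following property. Let $\rho=\rho_j-\sum_{h\le i<j}c_i\rho_i$ with $c_i\in K_{2p^j-2p^i}$.
\begin{itemize}
\item If $\rho=0$ in $K_*\otimes_{B_*}V$, then $y_j$ is an infinite cycle.
\item If $\rho$ has weight $a$, then $d^r(y_j)=0$ for $r<2p^j-a$, and $d^{2p^j-a}(y_j)$ is represented, up to sign, by the leading term of $\rho$.
\end{itemize}
\end{lem}

\begin{proof}
For $A=W$ or $A=B$ consider the right $B$-module $T_A=B\wedge_{A^{\op}\wedge B}B$. We have $T_A\wedge_BN=\THH(A;N)$. Let $U$ be the fibre of $T_W\to T_B$. By naturality, the suspension of Remark \ref{susp} induces a map $\Sigma\fib(W\to B)\wedge B\to U$. Let $\tilde\rho_j\in\pi_{2p^j-1}U$ be the image of $q_j\wedge1$. It maps to $\sigma(R_j)\in\pi_*T_W$, which is the image of $\rho_j$.

Let $F$ be the free right $B$-module with $\pi_*F=V$. Let $F'$ be free on classes $e_j$ of degree $2p^j-1$, for $j\ge h$. The assignments $e_j\mapsto\rho_j$ and $e_j\mapsto\tilde\rho_j$ give a map of cofibre sequences
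\[\begin{tikzcd}
F'\ar{r}\ar{d}&F\ar{r}\ar{d}&L\ar{d}\\
U\ar{r}&T_W\ar{r}&T_B.
\end{tikzcd}\]
Since $\rho_j\in\mm V$, there is a unique class $\hat e_j\in\pi_{2p^j}(L\wedge_BH)$ with boundary $e_j$. We define $y_j$ to be its image in $\Gamma$.

To compute the differentials, it suffices by naturality to treat $\hat e_j$ in the spectral sequence of the tower $L\wedge_B\tau_{\ge\bullet}K$. Suppose that $\rho$ has weight $a$. Then $b=2p^j-1-a$ is the smallest degree of a non-zero coefficient of $\rho$, and $b>0$. The class $e_j-\sum c_ie_i$ in $\pi_*(F'\wedge_B\tau_{\ge0}K)$ maps to $\rho$, which comes from $\pi_*(F\wedge_B\tau_{\ge b}K)$. So it lifts to $\pi_{2p^j}(L\wedge_B\tau_{<b}\tau_{\ge0}K)$, and the lift reduces to $\hat e_j$. Smash $F'\to F\to L$ with the cofibre sequence
\[\tau_{\ge b}K\to\tau_{\ge0}K\to\tau_{<b}\tau_{\ge0}K.\]
The resulting $3\times3$ diagram shows that the boundary of the lift in $\pi_*(L\wedge_B\tau_{\ge b}K)$ is the image of $\pm\rho$. Its reduction to row $b$ is the leading term, which gives the formula for $d^{b+1}$. If $\rho=0$, the class lifts to $L\wedge_B\tau_{\ge0}K$, so $\hat e_j$ is an infinite cycle.

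Finally we show that the image $\bar y_j$ of $y_j$ in $\THH_*(H)=P(\mu_0)$ is not zero. Sending $u_h,\dots,u_n$ to zero gives a commutative square of $\EE_1$-rings
\[\begin{tikzcd}
W\ar{r}\ar{d}&B\ar{d}\\
\BP\ar{r}&H.
\end{tikzcd}\]
It induces a map from $U\wedge_BH$ to the fibre of $\THH(\BP;H)\to\THH(H)$. Therefore $\partial\bar y_j=\pm\sigma(q_j'\wedge1)$, where $q'_j$ is the image of $q_j$ in $\pi_*\fib(\BP\to H)=(p,v_1,v_2,\dots)$.

We have $q_j'\equiv v_j$ modulo the square of this ideal, and the square has zero Hurewicz image in $H_*\fib(\BP\to H)$. The class $v_j$ is detected by $[\tau_j]$ in the Adams spectral sequence of $\BP$ \cite[Section 3.1]{Ra}. This means that $v_j\wedge1\doteq\partial\tau_j$. Hence
\[\partial\bar y_j\doteq\partial\sigma\tau_j\doteq\partial\mu_0^{p^j}.\]
The right side is not zero, because the ring map $E(\lambda_1,\lambda_2,\dots)\to P(\mu_0)$ vanishes in positive degrees.
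\end{proof}

\subsection{The abutment}\label{abutsec}

In this subsection we assume that $m$ is finite and that $\xi_0,\dots,\xi_m$ are not zero. Choose $g_1,\dots,g_{n-m}$ among the variables $t_1,\dots,t_h,z_h,\dots,z_n$ such that $\sigma g_1,\dots,\sigma g_{n-m},\xi_0,\dots,\xi_m$ is a basis of $V_h$. For $I\subset\{1,\dots,n-m\}$ put $d_I=\sum_{i\in I}|\sigma g_i|$.

\begin{prop}\label{abut}
The $K_*$-module $\THH_*(B;K)$ has dimension $2^{n-m}$. For every $d$, the sum of the columns $a\le d$ of $E^\infty$ has dimension at least $\#\{I:d_I\le d\}$.
\end{prop}

\begin{proof}
We use the ring map $D\to\pi_*B^e$. Let $Q$ be the smash product over $B^e$ of the cofibres $B^e/g_i$. Since $\epsilon(g_i)=0$, we have $\epsilon_!Q\simeq\bigvee_I\Sigma^{d_I}B$. For a $B$-module $N$, projection to the bottom summand gives a map $\epsilon_!(Q\wedge_{B^e}i_!N)\to N$. Let
\[\theta_N\colon Q\wedge_{B^e}i_!N\longrightarrow\epsilon^*N\]
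be its adjoint. Applying $\epsilon_!$ we obtain a natural map
\begin{equation}\label{split}
\bigvee_I\Sigma^{d_I}N\longrightarrow\THH(B;N).
\end{equation}
It suffices to prove that \eqref{split} is an equivalence for $N=K$. Indeed, naturality along the Whitehead tower of $K$ shows that the summand $\Sigma^{d_I}K_*$ lands in column filtration at most $d_I$.

Let $\mathcal S\subset D$ be the countable multiplicative set of homogeneous elements whose augmentation is non-zero in $K_*$. We have $i_!K=(W^{\op}\wedge K)\wedge_{W^{\op}}B^{\op}$. Its K\"unneth spectral sequence is a spectral sequence of $D$-modules. The $E^2$-page is the Koszul homology of the sequence $(R_j)_{j\ge h}$ on $K_*\otimes_{B_*}D$. We localize it at $\mathcal S$.

Let $\kappa\subset K_*$ be the graded field of fractions of the image of $B_*$. For $N\ge h$ let $\mathcal O_N$ be the homogeneous localization of $\kappa[t_1,\dots,t_N,z_h,\dots,z_n]$ at the ideal generated by the variables. Then
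\[\mathcal S^{-1}(K_*\otimes_{B_*}D)=K_*\otimes_\kappa\bigcup_N\mathcal O_N.\]
By Lemma \ref{triang} and the choice of the $g_i$, the elements
\[R_h,\dots,R_{N+m},\,g_1,\dots,g_{n-m}\]
lie in $\mathcal O_N$, and their linear parts form a basis of $V_N$. They are therefore a regular system of parameters of the graded regular local ring $\mathcal O_N$.

Passing to the union over $N$, we see that the localized Koszul homology is concentrated in homological degree zero. Moreover, the $g_i$ form a regular sequence on it, with quotient $K_*$. Thus $K\to Q\wedge_{B^e}i_!K$ induces an isomorphism
\[K_*\cong\mathcal S^{-1}\pi_*(Q\wedge_{B^e}i_!K).\]
The composite of this map with $\theta_K$ is the identity. So the fibre $Z$ of $\theta_K$ satisfies $Z[\mathcal S^{-1}]=0$.

The set $i\epsilon(\mathcal S)$ acts invertibly on the source and target of $\theta_K$, and hence on $Z$. Therefore $\epsilon(\mathcal S)$ acts invertibly on $\epsilon_!Z$, and
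\[\epsilon_!Z\simeq(\epsilon_!Z)[\epsilon(\mathcal S)^{-1}]\simeq\epsilon_!(Z[\mathcal S^{-1}])=0.\qedhere\]
\end{proof}

\subsection{The induction}

By Theorem \ref{main}(b), every page $E^r$ is a connected commutative differential Hopf algebra over $K_*$. All odd rows are zero.

\begin{lem}\label{step}
Suppose that $E^r=\Lambda\otimes P(y)$ as an algebra, where $y$ lies in an even column, and $\Lambda$ is an exterior $K_*$-algebra on generators in odd columns to the left of $y$. Then:
\begin{enumerate}
\item Every non-zero primitive element of $\Lambda$ is indecomposable.
\item We have $d^r(\Lambda)=0$, and $z=d^r(y)$ is a primitive element of $\Lambda$.
\item If $z\ne0$, then $E^{r+1}=\Lambda/(z)\otimes E(zy^{p-1})\otimes P(y^p)$, and $zy^{p-1}$ is primitive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For degree reasons $\Lambda$ is a sub-bialgebra. Its generators $w_i$ are primitive up to terms of word length at least two. Let $w\ne0$ be decomposable, and let $w'$ be its component of smallest word length $l\ge2$. The component of $\Delta(w)$ of word lengths $(1,l-1)$ is $\sum_iw_i\otimes\partial w'/\partial w_i$. This is not zero, so $w$ is not primitive.

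(2) If $d^r$ vanishes in all columns to the left of a class $w$, then $d^r(w)$ is primitive, because $d^r$ commutes with $\Delta$. For a generator $w$ of $\Lambda$, the class $d^r(w)$ lies in an even column of $\Lambda$, where there are no non-zero primitives by (1). Induction on the column gives $d^r(\Lambda)=0$. The first observation now applies to $y$.

(3) By (1) we may take $z$ as one of the exterior generators, and the formula for $E^{r+1}$ follows. For even elements $a,b$ of a commutative differential $\Fp$-algebra, the difference
\[(a+b)^{p-1}d(a+b)-a^{p-1}da-b^{p-1}db\]
is the boundary of the integral polynomial $((a+b)^p-a^p-b^p)/p$. So the homology class of $a^{p-1}da$ is additive in $a$, as for the inverse Cartier operator. Apply this to $\Delta(y)=y\otimes1+1\otimes y+w$, where $w\in\Lambda\otimes_{K_*}\Lambda$ is a cycle. We conclude that the class of $y^{p-1}z$ is primitive.
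\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
By Proposition \ref{E2} we have $E^2=\Lambda_0\otimes P(\mu)$, where $\Lambda_0$ is the exterior $K_*$-algebra on $V_h$. Put $\zeta_s=\xi_s\mu^{p^s(p-1)}$, so that $\xi_s=\zeta_{s-m-1}$ for $s>m$, and let
\[\Lambda_s=\bigl(\Lambda_0\otimes E(\zeta_0,\dots,\zeta_{s-1})\bigr)/(\xi_0,\dots,\xi_{s-1}).\]
Assume inductively that the first $s$ non-trivial differentials are as stated, that the next page is $\Lambda_s\otimes P(\mu^{p^s})$, and that $\zeta_0,\dots,\zeta_{s-1}$ are primitive there. For $i<s$ the class $\xi_i$ lies in a positive column to the left of $\mu^{p^i}$. Hence
\begin{equation}\label{col}
(p-1)p^i|\mu|<\text{column of }\zeta_i<p^{i+1}|\mu|.
\end{equation}
So Lemma \ref{step} applies up to and including the next non-trivial differential. It suffices to find that differential on $\mu^{p^s}$.

Let $j=h+s$. If $s\ge1$, then $\rho_j\in V_{j-1}$ by Lemma \ref{triang}. Lemma \ref{yj} then gives $d^r(y_j)=0$ for $r\le2p^{j-1}$. All previous differentials have length less than $2p^{j-1}$, so $y_j$ defines a class on the present page. For $s=0$ this is clear.

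Since $y_j$ is not nilpotent, $y_j^p\doteq\mu^{p^{s+1}}$ in $\Gamma$. On the present page $y_j$ is thus the sum of a unit multiple of $\mu^{p^s}$ and an element of $\Lambda_s$. By Lemma \ref{step}(2), the classes $y_j$ and $\mu^{p^s}$ have the same next differential, up to a unit.

Suppose first that $s\le m$. We apply Lemma \ref{yj} to $\rho'_j$. If $\xi_s=0$, then $y_j$ is an infinite cycle and the spectral sequence collapses. Otherwise $\xi_s$ is non-zero in $\Lambda_s$, since $\xi_0,\dots,\xi_s$ are linearly independent. The next differential is then $d(\mu^{p^s})\doteq\xi_s$.

Now let $s>m$. Then $\xi_0,\dots,\xi_m$ are not zero, and $\Lambda_s$ is exterior on
\[\sigma g_1,\dots,\sigma g_{n-m},\quad\zeta_{s-m-1},\dots,\zeta_{s-1}.\]
The abutment is finite-dimensional by Proposition \ref{abut}, so there is another differential $d(\mu^{p^s})=z\ne0$. By Lemma \ref{step} the class $z$ is primitive and lies in the column of one of these generators. We exclude all of them but one.
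\begin{itemize}
\item The columns to the left of $\mu$ have total dimension $\#\{I:d_I<|\mu|\}$ on the present page. By Proposition \ref{abut} they receive no further differential. This excludes the $\sigma g_i$.
\item By Lemma \ref{triang}, $\rho_j$ has weight $2p^{j-m}-1$. So by Lemma \ref{yj} the column of $z$ is less than $2p^{j-m}=p^{s-m}|\mu|$. By \eqref{col} this excludes $\zeta_{s-m},\dots,\zeta_{s-1}$.
\end{itemize}
Thus $z$ lies in the column of $\zeta_{s-m-1}$, where the indecomposables are one-dimensional. Both classes are primitive, so Lemma \ref{step}(1) gives $z\doteq\zeta_{s-m-1}=\xi_s$.

In both cases Lemma \ref{step}(3) completes the induction.
\end{proof}

\section{The topological Hochschild homology of \texorpdfstring{$\BPn$, $\ku$ and $\tmf$}{BP<n>, ku and tmf}}\label{appsec}

Let $B$ be admissible, let $v$ be one of the generators $u_a$, and let $k$ be the quotient of $B$ by $p$ and the other generators. Any quotient of an even $\EE_2$-ring by a sequence of even classes admits the structure of an $\EE_1$-algebra over that ring \cite{HW1}. So $k$ is a $B$-algebra with $k_*=P(v)$, and $K=k[v^{-1}]$ is a field over $B$.

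Assume that $K$ has finite height $m$ and that $\xi_0,\dots,\xi_m$ are not zero. Each $\xi_s$ is the product of a power of $v$ and a class $x_s\in\Gamma$. Define $r_s$ by
\begin{equation}\label{rs}
r_s|v|=p^s|\mu|-|x_s|-1,
\end{equation}
and choose the $g_i$ as in Subsection \ref{abutsec}.

\begin{prop}\label{conn}
As a $P(v)$-module, $\THH_*(B;k)$ is isomorphic to the tensor product of $E(\sigma g_1,\dots,\sigma g_{n-m})$ with
\[P(v)\oplus\bigoplus_{s\ge0}P_{r_s}(v)\otimes E(x_{s+1},\dots,x_{s+m})\otimes\Fp\{x_s\mu^{ip^s}:i\ge0,\ p\nmid i+1\}.\]
\end{prop}

\begin{proof}
We have $k=\tau_{\ge0}K$. In non-negative rows, the spectral sequence for $k$ therefore has the same cycles as the one for $K$. Its boundaries are those whose source lies in a non-negative row.

By Theorem \ref{diff}, the $E^\infty$-page for $K$ is $K_*\otimes E(\sigma g_1,\dots,\sigma g_{n-m})$. The image of the differential $\mu^{p^s}\mapsto v^{r_s}x_s$ is
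\[K_*\otimes E(\sigma g_1,\dots,\sigma g_{n-m},x_{s+1},\dots,x_{s+m})\otimes\Fp\{x_s\mu^{ip^s}:p\nmid i+1\}.\]
For $k$ these classes are hit exactly in the rows $\ge r_s|v|$. So the $E^\infty$-page for $k$ is the stated module.

Multiplication by $v^l$ identifies $\Sigma^{l|v|}k$ with $\tau_{\ge l|v|}k$. Hence the filtration of the abutment is the $v$-adic one. A bounded below graded $P(v)$-module of finite type is a sum of cyclic modules, so it is isomorphic to its $v$-adic associated graded.
\end{proof}

\subsection{Truncated Brown--Peterson spectra}

\begin{proof}[Proof of Theorem \ref{bpn}]
Here $h=n+1$, so $B$ is admissible, and $K=k(m)[v_m^{-1}]$ has height $m$. By \eqref{unit}, the classes $\omega_a$ with $a\le n$ involve only $\lambda_1,\dots,\lambda_{n-m}$. So for every $j\ge n+1$ the leading term of $\rho_j$ is $-v_m^{p^{j-m}}\lambda_{j-m}$. The weights increase with $j$, and we may take $\rho'_j=\rho_j$. Up to sign we obtain $x_s=\lambda_{n-m+1+s}$ for $0\le s\le m$, and we take $g_i=t_i$.

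Formula \eqref{rs} gives $r_s=p^{n-m+1+s}$ for $s\le m$. For $s>m$ it gives
\[(r_s-r_{s-m-1})(2p^m-2)=2p^{n+1+s}-2p^{n+1+s-m}.\]
This is the stated recursion, and the theorem follows from Proposition \ref{conn}.
\end{proof}

\begin{rmk}\label{error}
For odd $p$, the computation of $\THH_*(B;H\Zl)$ in \cite[Theorem 3.8]{ACH} assumes that an error term vanishes. The same assumption is made in \cite{AC}. This term is a sum of Browder brackets of monomials in $\lambda_{n+1}$ and $\mu$ in $\Gamma$. We show that all such brackets are zero.

The bar construction of augmented $H$-algebras is symmetric monoidal, and so is its natural coproduct. Hence the coproduct of $\THH(B;H)$ is a map of $\EE_2$-$H$-algebras, and brackets of primitives are primitive. The classes $\lambda_{n+1}$ and $\mu$ are primitive for degree reasons. Their brackets have degrees $4p^{n+1}-1$, $4p^{n+1}$ and $4p^{n+1}+1$, so they are decomposable. In a connected commutative Hopf algebra over $\Fp$ a decomposable primitive is a $p$-th power \cite[Section 4]{MM}. For odd $p$ there are no non-zero $p$-th powers in these degrees. The brackets of monomials now vanish by the Leibniz rule.
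\end{rmk}

\subsection{Roots of \texorpdfstring{$v_n$}{vn}}

\begin{cor}\label{root}
Let $B$ be a complex oriented $\EE_3$-ring with $B_*=\Zl[v_1,\dots,v_{n-1},u]$. Suppose that $v_n\doteq u^e$ modulo $(p,v_1,\dots,v_{n-1})$, with $e\ge2$. Let $k=B/(p,v_1,\dots,v_{n-1})$. Then $\THH_*(B;k)$ is given by Proposition \ref{conn}, with $m=n$, $v=u$, $|\mu|=2p^n$ and
\[x_0=\sigma u,\qquad x_s=\lambda_s\ \ (1\le s\le n),\qquad r_0=e-1,\qquad r_s=ep^s+r_{s-n-1}\ \ (s\ge1),\]
where $r_s=0$ for $s<0$. Moreover, $\THH_*(B;k/u^e)$ is additively the homology of
\[P_e(u)\otimes E(\sigma u,\lambda_1,\dots,\lambda_n)\otimes P(\mu),\qquad d(\mu)=u^{e-1}\sigma u.\]
\end{cor}

\begin{proof}
We have $h=m=n$, and $B$ is admissible. The integer $e$ divides $p^n-1$, so it is prime to $p$. By \eqref{rho} and \eqref{unit}, $\rho_n$ is a non-zero scalar multiple of $u^{e-1}\sigma u$. For $1\le s\le n$ we may then take $\rho'_{n+s}=\omega_{n+s}$, whose leading term is $-v_n^{p^s}\lambda_s$. This gives the $x_s$, and \eqref{rs} gives the $r_s$.

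The spectral sequence for $k/u^e$ is concentrated in the rows from $0$ to $(e-1)|u|$. Its $E^2$-page is a quotient of the one for $k$, so it has the same first differential. There is no room for a longer one.
\end{proof}

For $B=\ku_{(p)}$ with $p$ odd we have $n=1$ and $e=p-1$, and the last complex is the one in \cite[Theorem 1.2]{Ho}. At height two the corollary applies to $\tmf_{(5)}$, with $u=c_6$ and $e=4$, and to $\tmf_{(7)}$, with $u=c_4$ and $e=12$. In both cases $k=V(1)\wedge\tmf$, so we obtain $V(1)_*\THH(\tmf)$ at these primes.

\end{document}
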